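\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\n}{\nabla}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\lu}{(\!(u)\!)}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ord}{ord}
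\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\LocSys}{LocSys}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[Flat sections and complexity]{Flat sections of formal
  connections and the complexity of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Three-dimensional mirror symmetry and the relative Langlands program
  call for coherent sheaves on the stack of formal $G$-connections
  equipped with a flat section of an associated bundle.  This stack is
  cut out by infinitely many equations in infinitely many variables.
  Hilburn and Raskin brought its derived structure under control for
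  $\Gm$ acting on a line, and left the nonabelian case open.

  We treat an arbitrary representation $V$ of a reductive group.  If
  $V$ has complexity $c$, we show that the derived scheme of
  connections with a pole of order at most $r+1$, together with a flat
  section of bounded pole order, has homological amplitude between
  $rc$ and $(r+1)c$.  The upper bound is attained when the group
  contains the scalars.  Thus the ind-scheme of flat sections is always
  reasonable, which is the condition needed to define ind-coherent
  sheaves on it.  The flatness theorem of Hilburn and Raskin holds
  exactly for spherical representations, and the de Rham loop stack of
  every smooth affine spherical variety is classical.
\end{abstract}

\maketitle

\section{Introduction}

Spaces of formal connections with a flat section entered
representation theory from two directions.  In three-dimensional
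mirror symmetry, a reductive group $G$ and a representation $V$
determine a gauge theory.  The line operators of its $B$-twist are
expected to be the ind-coherent sheaves on the \emph{de Rham loop
  stack}
\[
  \cY=\Maps(\mathring{D}_{\mathrm{dR}},V/G),
\]
where $\mathring{D}$ is the formal punctured disk; see \cite{BF} and
\cite[\S1.2]{HR}.  In the relative Langlands program \cite{BZSV},
$L$-functions are replaced by sheaves built from local systems with a
flat section.  There the fiber is typically a smooth affine spherical
variety, and $\cY$ is the local form of the resulting moduli space.
The first theorem about coherent sheaves on such a stack is due to
Hilburn and Raskin \cite{HR}.  For $G=\Gm$ and $V=\mathbb{A}^1$, they
identified the ind-coherent sheaves on $\cY$ with the $D$-modules on
the loop space of $\mathbb{A}^1$, a geometric version of Tate's
thesis.

Even the formulation of such a theorem requires geometric input.  The
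stack $\cY$ is the quotient by the loop group of the space $\cZ$ of
solutions of
\begin{equation}\label{flat}
  t\frac{ds}{dt}+As=0,\qquad A\in\fg\ls,\quad s\in V\ls,
\end{equation}
where the equation is imposed in the derived sense.  Bounding the
poles of $A$ and $s$ by $r$ and $n$ gives a derived affine scheme
$\cZ_{r,n}$.  Its ring of functions is a Koszul complex on infinitely
many equations, so it might have homology in infinitely many degrees.
In that event its structure sheaf would not count as coherent, and the
general construction of ind-coherent sheaves in \cite{Ra2} could not
be applied to this presentation.  In their example, Hilburn and Raskin
show that the equations define a flat map, so that there is no higher
homology at all.  They point out that the singularities are of
infinite type, and that they can overcome the resulting difficulties
only in their abelian setting \cite[\S1.1]{HR}.  Two questions
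therefore arise for a general pair $(G,V)$.  Is the derived structure
of $\cZ_{r,n}$ bounded, and when is it trivial?

The obvious approach is to discard the derivative in \eqref{flat}.
What remains are the equations of the jet schemes of the variety
$\{(\xi,p)\in\fg\times V\mid \xi p=0\}$.  This loses too much.
Already for $\Gm$ acting on a plane by scalars, these equations taken
modulo $t^N$ have excess dimension $N$, so they yield no bound as $N$
grows.  The Betti version of $\cY$ is not a reliable guide either.  It
is classical as soon as $G$ has finitely many orbits on $V$, but we
will see that $\cZ_{r,n}$ need not be.

In this paper we answer both questions.  The governing invariant is
the \emph{complexity} $c$ of $V$, the codimension of a generic orbit
of a Borel subgroup.  Theorem~\ref{ampthm} states that the top
homological degree of $\cZ_{r,n}$ lies between $rc$ and $(r+1)c$, and
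that it equals $(r+1)c$ if the center of $G$ contracts $V$ to the
origin.  By Theorem~\ref{sphthm}, the space of flat sections of the
universal connection with a pole of order at most $r+1\ge2$ is
classical if and only if $c=0$, that is, if and only if $V$ is
spherical.  Theorem~\ref{loopthm} shows that the de Rham loop stack of
every smooth affine spherical variety is classical.

Both bounds come from taking leading terms with respect to a
filtration adapted to the problem.  For the upper bound, a family of
approximate solutions of \eqref{flat} determines an invariant
valuation on $k[V]$.  Passing to the associated graded ring shows that
the tangent vectors to the family, modulo the action of $\fg\ps$, are
flat sections of a differential module with at most $c$ generators.
An index formula then bounds their number.  For the lower bound, we
use a Moy--Prasad filtration \cite{MP} to exhibit loci of small
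codimension on which the irregularity drops sharply.  The technique of
reading off the behavior of a connection from its leading term in such
a filtration is due to Bremer and Sage \cite{BS}.

We mention some related work.  The case $V=0$, where the issues are of
a different kind, is studied by Raskin in \cite{Ra1}.  Valuations
attached to families of arcs appear in the work of Luna and Vust
\cite{LV} and of Ein, Lazarsfeld, and Musta\c{t}\u{a} \cite{ELM}.
When $c=0$, our upper bound amounts to a finiteness statement for the
orbits of jet groups.  This is close to the known discreteness of the
set of $G\ps$-orbits on the loop space of a spherical homogeneous
space \cite{LV,GN}, although we do not use that result.

\section{Preliminaries and main results}\label{prelim}

We work over an algebraically closed field $k$ of characteristic $0$.
Let $G$ be a connected reductive group with Lie algebra $\fg$, and fix
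a maximal torus $T$ inside a Borel subgroup $B$.  The roots of $B$ are
taken to be positive.  Let $V$ be a representation of $G$ of finite
dimension $d>0$.  We write $\theta=t\frac{d}{dt}$, and we grade
complexes homologically.

\subsection{Formal connections and flat sections}

An element $A\in\fg\ls$ defines the connection $d+A\frac{dt}{t}$, and
hence the operator $\n_A=\theta+A$ on $V\ls$.  The loop group acts by
the gauge transformations $g\cdot A=\Ad(g)A-\theta(g)g^{-1}$, so that
$\n_{g\cdot A}=g\n_Ag^{-1}$.  As in \cite{Ra1}, we set
$\LocSys_G=\fg\ls/G\ls$.

For an integer $r\ge0$, we regard $\cA_r=t^{-r}\fg\ps$ as an affine
scheme.  It parameterizes the connections with a pole of order at most
$r+1$.  Its coordinate ring $R_r$ is the polynomial ring in the
coordinates of the coefficients $A_i$, $i\ge-r$.  For $n\ge0$,
consider the morphism
\[
  \mu_{r,n}:\cA_r\times t^{-n}V\ps\to t^{-n-r}V\ps,\qquad
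  (A,s)\mapsto\n_As.
\]
Its components are the $V$-valued polynomials
\[
  \mu_l=l\,s_l+\sum_{i+j=l}A_is_j,\qquad l\ge-n-r.
\]
Let $\cZ_{r,n}$ be the derived fiber of $\mu_{r,n}$ over $0$, and set
\[
  \cZ_r=\varinjlim_n\cZ_{r,n},\qquad
  \cZ=\varinjlim_{r,n}\cZ_{r,n},\qquad \cY=\cZ/G\ls.
\]
Thus $\cZ_r=\cY\times_{\LocSys_G}\cA_r$ is the space of all flat
sections of the universal connection over $\cA_r$.

\subsection{The derived structure}

Let $E_n=\bigoplus_{j\ge-n}V^*$ be the space of linear coordinate
functions on $t^{-n}V\ps$.  The transpose of the universal operator
$\n_A$ is a complex of free $R_r$-modules
\[
  M_{r,n}=\bigl[R_r\otimes E_{n+r}\to R_r\otimes E_n\bigr],
\]
placed in degrees $1$ and $0$.  Then $\cZ_{r,n}=\Spec K_{r,n}$, where
\[
  K_{r,n}=\Sym_{R_r}(M_{r,n})
  =R_r\otimes\Sym(E_n)\otimes\textstyle\bigwedge(E_{n+r})
\]
is the Koszul complex on the coordinates of the $\mu_l$.  For $r'\ge
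r$ and $n'\ge n$, the transition map $K_{r',n'}\to K_{r,n}$ sends the
finitely many additional generators to zero.

\begin{defn}
  The \emph{amplitude} of $\cZ_{r,n}$ is
  \[
    \amp\cZ_{r,n}=\sup\{i\mid H_i(K_{r,n})\ne0\},
  \]
  and $\cZ_{r,n}$ is \emph{classical} if its amplitude is $0$.  We
  call $\cZ_r$ or $\cZ$ classical if the natural map to it from the
  corresponding colimit of the schemes $\Spec H_0(K_{r,n})$ is an
  isomorphism.  We call $\cY$ classical if $\cZ$ is classical.
\end{defn}

A colimit can be classical even though none of its terms is, because
the transition maps may kill the higher homology.

Following \cite[\S6]{Ra2}, a derived ind-scheme is \emph{reasonable}
if it is a filtered colimit of quasi-compact, quasi-separated derived
schemes of finite amplitude along almost finitely presented closed
embeddings.  This is the hypothesis under which the categories
$\mathrm{Coh}$ and $\mathrm{IndCoh}^*$ are constructed there.

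\subsection{Complexity}

The \emph{complexity} $c(X)$ of an irreducible $G$-variety $X$ is the
minimal codimension of a $B$-orbit.  By Rosenlicht's theorem, it is
the transcendence degree of $k(X)^B$.  A normal variety of complexity
$0$ is called \emph{spherical}.  Throughout, we write $c=c(V)$.  We
say that $V$ is \emph{conical} if some central cocharacter of $G$ has
only positive weights on $V$.  This holds, for example, if the image
of $G$ in $\GL(V)$ contains the scalars.

A smooth affine spherical variety has the form $X=G\times^HV_X$, where
$H$ is reductive and $V_X$ is a representation of $H$ that is
spherical for $H^0$ \cite[Corollary 2.2]{KVS}.  Thus $X/G=V_X/H$, and
the de Rham loop stack of $X$ is by definition that of the pair
$(H,V_X)$.  If $H$ is disconnected, this stack has additional twisted
components, which are described in Appendix~\ref{twisted}.

\subsection{Main theorems}

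The following results are proved in Section~\ref{proofs}.

\begin{thm}\label{ampthm}
  For all $r,n\ge0$,
  \[
    rc\le\amp\cZ_{r,n}\le(r+1)c.
  \]
  If $V$ is conical, then $\amp\cZ_{r,n}=(r+1)c$.
\end{thm}

\begin{cor}\label{reasonable}
  For every pair $(G,V)$, the ind-schemes $\cZ_r$ and $\cZ$ are
  reasonable.
\end{cor}

\begin{thm}\label{sphthm}
  Fix $r\ge1$ and $n\ge0$.  The following are equivalent:
  \begin{enumerate}
  \item\label{s1} $V$ is spherical;
  \item\label{s2} the morphism $\mu_{r,n}$ is flat;
  \item\label{s3} the scheme $\cZ_{r,n}$ is classical;
  \item\label{s4} the ind-scheme $\cZ_r$ is classical.
  \end{enumerate}
\end{thm}

\begin{thm}\label{loopthm}
  The de Rham loop stack of every smooth affine spherical variety is
  classical.  On the other hand, if $G$ has no dense orbit on the
  representation $V$, then $\cY$ is not classical.
\end{thm}

\begin{rmk}
  When $G$ is a torus, Theorem~\ref{loopthm} says that $\cY$ is
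  classical if and only if $V$ is spherical.  For general $G$, one
  case is left undecided.  If $V$ has a dense $G$-orbit but is not
  spherical, then no $\cZ_r$ with $r\ge1$ is classical, but we do not
  know whether the higher homology survives as $r\to\infty$.
\end{rmk}

\section{Arcs and logarithmic lattices}\label{arcs}

Fix $r,n\ge0$ and $N\ge1$, and write $\fg_N=\fg\ps/t^N\fg\ps$ and
$V_N=V\ps/t^NV\ps$.  In terms of $a=t^rA$ and $\sigma=t^ns$, we have
$t^{n+r}\n_As=D_a\sigma$, where
\[
  D_a=t^r(\theta-n)+a.
\]
The first $N$ components of $\mu_{r,n}$ therefore form a morphism
\[
  \mu^{(N)}:\fg_N\times V_N\to V_N,\qquad (a,\sigma)\mapsto D_a\sigma.
\]
The expected dimension of its zero fiber is $\dim\fg_N$.  In this
section we bound the excess independently of $N$.

\subsection{The lattice attached to a family of arcs}

Let $C$ be an irreducible component of the zero fiber of $\mu^{(N)}$,
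with its reduced structure.  The connected group $G\times\Gm$, where
$\Gm$ scales $\sigma$, preserves this fiber and hence preserves $C$.
Let $\kappa$ be the field obtained from $k(C)$ by adjoining the
coordinates of vectors $\sigma_j\in V$, $j\ge N$, as independent
variables.  Set $\fo=\kappa\ps$, $V_\fo=V\otimes\fo$, and
$\fg_\fo=\fg\otimes\fo$.  We obtain a tautological arc $\sigma\in
V_\fo$ and a tautological polynomial $a\in\fg_\fo$ of degree less than
$N$.  Writing $D=D_a$, we have
\begin{equation}\label{approx}
  D\sigma\in t^NV_\fo.
\end{equation}

Derivations of $\kappa$ over $k$ act on $\fo$ coefficientwise.  For
$u\in V$, the derivation that moves $\sigma_N$ in the direction $u$
sends $\sigma$ to $t^Nu$.  Hence, if a polynomial $f\in k[V]$ vanishes
at $\sigma$, then so do its partial derivatives, and $f=0$ by
induction on the degree.  We may thus define a valuation on $k(V)$ by
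\[
  v(f)=\ord_tf(\sigma).
\]
The map $f\mapsto f(\sigma)$ is equivariant for the action of
$G\times\Gm$ on $\kappa$, so $v$ is invariant.  For
$\xi\in\fg\oplus k=\mathrm{Lie}(G\times\Gm)$, let $\xi f$ denote the
function $p\mapsto df_p(\xi p)$.  Each subspace $k[V]_{\ge m}=\{f\mid
v(f)\ge m\}$ is a subrepresentation, so
\begin{equation}\label{invariant}
  v(\xi f)\ge v(f)\qquad\text{for all }f\in k[V].
\end{equation}

For nonzero $f\in k[V]$, let $\omega_f=df_\sigma/f(\sigma)$.  This is
a linear form on $V\otimes\kappa\ls$.

\begin{defn}
  The \emph{logarithmic lattice} of $C$ is
  \[
    \Lambda=\{w\in V\otimes\kappa\ls\mid\omega_f(w)\in\fo\text{ for
      all nonzero }f\in k[V]\}.
  \]
\end{defn}

By the quotient rule,
\begin{equation}\label{rational}
  \ord_t d\phi_\sigma(w)\ge v(\phi)\qquad\text{for all
    $w\in\Lambda$ and $\phi\in k(V)$.}
\end{equation}

\begin{lem}\label{lattice}\mbox{}
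  \begin{enumerate}
  \item\label{l1} For every $\partial\in\Der_k(\kappa)$, we have
    $\partial\sigma\in\Lambda$.
  \item\label{l2} We have $\fg_\fo\sigma+t^NV_\fo\subset\Lambda\subset
    V_\fo$.
  \item\label{l3} The operator $D$ preserves both $\Lambda$ and
    $\fg_\fo\sigma+t^NV_\fo$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $df_\sigma(\partial\sigma)=\partial(f(\sigma))$, and
  $\partial$ does not lower the order of a series.  This proves
  \eqref{l1}.  As $\Lambda$ is an $\fo$-module, it also shows that
  $t^NV_\fo\subset\Lambda$.  The inclusion
  $\fg_\fo\sigma\subset\Lambda$ follows from \eqref{invariant}, and
  the inclusion $\Lambda\subset V_\fo$ follows by taking $f$ linear.

  For $\xi\in\fg_\fo$, we have
  $D(\xi\sigma)=(t^r\theta\xi+[a,\xi])\sigma+\xi D\sigma$.  By
  \eqref{approx}, $D$ therefore preserves $\fg_\fo\sigma+t^NV_\fo$.

  Now take $w\in\Lambda$ and a nonzero $f\in k[V]$.  Write
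  $D=t^r\theta+a'$ with $a'=a-nt^r\in(\fg\oplus k)\otimes\fo$, and let
  $\beta$ be the Hessian of $\log f$ at $\sigma$, a symmetric bilinear
  form.  The chain rule gives
  \[
    t^r\theta(\omega_f(w))=\omega_f(t^r\theta w)+\beta(t^r\theta\sigma,w).
  \]
  Substituting $t^r\theta=D-a'$ on the right, we obtain
  \begin{equation}\label{hessian}
    \omega_f(Dw)=t^r\theta(\omega_f(w))
    +\bigl(\omega_f(a'w)+\beta(a'\sigma,w)\bigr)-\beta(D\sigma,w).
  \end{equation}
  The first term lies in $\fo$.  For $\xi\in\fg\oplus k$, the
  differential of $\xi f/f$ at $\sigma$ sends $w$ to $\omega_f(\xi
  w)+\beta(\xi\sigma,w)$.  This lies in $\fo$ by \eqref{invariant} and
  \eqref{rational}, so the second term lies in $\fo$ by linearity.
  Finally, for $u\in V$, the function $\partial_uf/f$ has valuation at
  least $-N$, because $t^Nu\in\Lambda$.  Its differential sends $w$ to
  $\beta(u,w)$, so $\beta(u,w)\in t^{-N}\fo$ by \eqref{rational}.  By
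  \eqref{approx}, the last term of \eqref{hessian} lies in $\fo$ as
  well.  Hence $Dw\in\Lambda$.
\end{proof}

\subsection{Leading terms}

The complexity enters through the next proposition.

\begin{prop}\label{generators}
  The $\fo$-module $\Lambda/\fg_\fo\sigma$ can be generated by $c$
  elements.
\end{prop}

\begin{proof}
  For nonzero $f\in k(V)$, let $\bar f\in\kappa\,t^{v(f)}$ be the
  leading term of $f(\sigma)$.  Functions whose leading terms are
  algebraically independent over $k$ are themselves algebraically
  independent, as one sees by taking the part of lowest weight in a
  relation.  The leading terms of polynomials span a graded subalgebra
  \[
    \gr k[V]=\bigoplus_m k[V]_{\ge m}/k[V]_{\ge m+1}\subset\kappa[t].
  \]
  It is a domain of transcendence degree at most $d$, and $G$ acts
  rationally on it.

  By Lemma~\ref{lattice}\eqref{l2}, the forms $\omega_f$ span an
  $\fo$-lattice, and $\Lambda$ is its dual.  Since $\fo$ is local, we
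  can choose $f_1,\dots,f_d$ such that the $\omega_{f_i}$ are a basis
  of this lattice.  We claim that $\bar f_1,\dots,\bar f_d$ are
  algebraically independent.  If not, take a nonzero relation $P$ of
  minimal degree.  We may assume that $P$ is homogeneous, say of
  weight $m$, when the $i$th variable has weight $v(f_i)$.  Set
  $g=P(f_1,\dots,f_d)$.  Then $v(g)>m$, and
  \[
    dg_\sigma=\sum_i\bigl(f_i\cdot(\partial_iP)(f_1,\dots,f_d)\bigr)
    (\sigma)\;\omega_{f_i}.
  \]
  Some $\partial_iP$ is nonzero, and by minimality it does not vanish
  at $(\bar f_1,\dots,\bar f_d)$.  The corresponding coefficient has
  order exactly $m$.  Thus $g\ne0$, and $\omega_g$ is not in the
  $\fo$-span of the $\omega_{f_i}$.  This contradiction proves the
  claim.

  Let $X$ be the spectrum of the graded subalgebra of $\gr k[V]$
  generated by the $G$-translates of the $\bar f_i$.  It is an
  irreducible affine $G$-variety of dimension $d$, and the $\bar f_i$
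  form a transcendence basis of $k(X)$.  Let $\{\xi_j\}$ be a basis of
  $\fg$.  By Nakayama's lemma, $\Lambda/\fg_\fo\sigma$ is generated by
  $d-\rho$ elements, where $\rho$ is the rank of the matrix
  \[
    \bigl(\omega_{f_i}(\xi_j\sigma)\bmod t\bigr)
    =\bigl(\xi_j\bar f_i/\bar f_i\bigr).
  \]
  This rank is the dimension of a generic $G$-orbit in $X$.  Hence
  $d-\rho\le c(X)$.

  It remains to show that $c(X)\le c$.  Since $X$ is affine and $B$ is
  connected and solvable, every element of $k(X)^B$ is a ratio of two
  $B$-eigenvectors in $k[X]$ of the same weight.  Splitting these into
  homogeneous components, we see that $k(X)^B$ is generated by ratios
  of homogeneous eigenvectors of the same weight.  Choose a
  transcendence basis among these ratios.  By complete reducibility, a
  $B$-eigenvector in $k[V]_{\ge m}/k[V]_{\ge m+1}$ lifts to a
  $B$-eigenvector of the same weight in $k[V]_{\ge m}$.  The members
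  of the transcendence basis are therefore leading terms of elements
  of $k(V)^B$.  These elements are algebraically independent, so
  $c(X)\le c$.
\end{proof}

\subsection{Approximate solutions}

We will use Malgrange's index theorem \cite[\S3]{Mal} in the following
form.  If $\Phi$ is an $m\times m$ matrix of convergent power series,
then the operator $t^r\theta+\Phi$ on $\C\ps^m$ has finite-dimensional
kernel and cokernel, and $\dim\coker-\dim\ker=rm-i$, where $i\ge0$ is
the irregularity.  Since the kernel has dimension at most $m$, the
cokernel has dimension at most $(r+1)m$.

\begin{lem}\label{index}
  Let $Q$ be an $\fo$-module of finite length generated by $m$
  elements.  Let $D$ be a $\kappa$-linear endomorphism of $Q$ such
  that $D(fq)=t^r\theta(f)q+fD(q)$ for $f\in\fo$.  Then
  $\dim_\kappa\ker D\le(r+1)m$.
\end{lem}

\begin{proof}
  Choose a surjection $(\fo/t^\ell\fo)^m\to Q$.  The operator $D$
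  lifts to $t^r\theta+\Phi$ for some polynomial matrix $\Phi$, and
  $\dim\ker D=\dim\coker D$ is at most the corank of the lift.  This
  corank may be computed over the field generated over $\mathbb{Q}$ by
  the coefficients of $\Phi$.  That field embeds in $\C$, so the index
  theorem applies.
\end{proof}

\begin{prop}\label{excess}
  The zero fiber of $\mu^{(N)}$ has dimension at most
  $\dim\fg_N+(r+1)c$.
\end{prop}

\begin{proof}
  Let $C$ be a component as above.  Extend each
  $\partial\in\Der_k(k(C))$ to $\kappa$ by letting it kill the
  $\sigma_j$ with $j\ge N$.  The coordinates of $(a,\sigma)$ modulo
  $t^N$ generate $k(C)$, so the vectors $(\partial a,\partial\sigma)$
  modulo $t^N$ span a $\kappa$-vector space of dimension $\dim C$.
  Applying $\partial$ to \eqref{approx} and using
  Lemma~\ref{lattice}\eqref{l1}, we see that this space is contained
  in
  \[
    \mathcal{T}=\{(\xi,w)\in\fg_\fo/t^N\fg_\fo\oplus\Lambda/t^NV_\fo
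    \mid Dw+\xi\sigma\equiv0\bmod t^N\}.
  \]
  Let $\rho$ be the rank of the map $\xi\mapsto\xi\sigma$ modulo
  $t^N$, and set $Q=\Lambda/(\fg_\fo\sigma+t^NV_\fo)$.  By
  Lemma~\ref{lattice}\eqref{l3}, $D$ acts on $Q$.  Its kernel there
  has dimension at most $(r+1)c$, by Proposition~\ref{generators} and
  Lemma~\ref{index}.  If $(\xi,w)\in\mathcal{T}$, then the class of
  $w$ lies in this kernel.  The projection $(\xi,w)\mapsto w$ on
  $\mathcal{T}$ thus has rank at most $\rho+(r+1)c$, and its kernel
  has dimension $\dim\fg_N-\rho$.  Adding the two gives the result.
\end{proof}

\section{Irregular connections and Koszul homology}\label{homology}

We now produce homology classes.  Fix $r$, and write $R=R_r$,
$M_n=M_{r,n}$, and $K_n=K_{r,n}$.  If $A$ is a point of $\cA_r$ with
values in a field $\kappa$, then $H_0(M_n\otimes_R\kappa)$ and
$H_1(M_n\otimes_R\kappa)$ are dual to the kernel and cokernel of
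\begin{equation}\label{operator}
  \n_A:V\otimes t^{-n}\kappa\ps\to V\otimes t^{-n-r}\kappa\ps.
\end{equation}
Let $e_n(A)$ be the dimension of the cokernel.  It is the supremum
over $N$ of the corank $e_{n,N}(A)$ of $D_{t^rA}$ on
$V_N\otimes\kappa$, so it is finite by Lemma~\ref{index}.  The
dimensions of the kernel and cokernel are unchanged by field
extensions and by gauge transformations in $G(\kappa\ps)$.

\subsection{Primes of finite height}

Let $\Omega$ be an irreducible closed subvariety of codimension $h$ in
$\cA_r^{(N)}=t^{-r}\fg\ps/t^{N-r}\fg\ps$.  Its ideal generates a prime
$\fp\subset R$, which we call a \emph{cylindrical prime of height
  $h$}.  The ring $R_\fp$ is a localization of a polynomial ring in
finitely many variables over a field, and it is regular local of
dimension $h$.  We write $A_\fp$ for the tautological point of $\cA_r$
over its residue field.

\begin{lem}\label{lower}
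  If $\fp$ is a cylindrical prime of height $h$, then
  $\amp\cZ_{r,n}\ge e_n(A_\fp)-h$.
\end{lem}

\begin{proof}
  Let $\kappa$ be the residue field.  The homology of
  $K_n\otimes_R\kappa$ is $\Sym(H_0)\otimes\bigwedge(H_1)$, where
  $H_i=H_i(M_n\otimes_R\kappa)$.  It is therefore nonzero in degree
  $e_n(A_\fp)$.  Since $K_n$ is a complex of free modules and $\kappa$
  has flat dimension $h$ over $R$, the complex $K_n$ has homology in
  some degree at least $e_n(A_\fp)-h$.
\end{proof}

To find suitable primes, we first express $c$ as a difference of two
dimensions.

\begin{lem}\label{torus}
  There is a subtorus $T_0\subset T$ with the following property.  Let
  $\fa=\mathrm{Lie}(T_0)$, let $\fu$ be the sum of the root spaces for
  the positive roots that vanish on $\fa$, and set
  \[
    V'=V^{T_0},\qquad d'=\dim V',\qquad b=\dim(\ft/\fa)+\dim\fu.
  \]
  Then $d'-b=c$.
\end{lem}

\begin{proof}
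  We use the local structure theorem (\cite{BLV}; see \cite[\S4]{Tim}).
  It provides a parabolic subgroup $P\supset B$, with unipotent
  radical $P_u$ and Levi subgroup $L\supset T$, and an $L$-stable
  locally closed subvariety $X_0\subset V$, such that $[L,L]$ acts
  trivially on $X_0$ and $P_u\times X_0\to V$ is an open embedding.
  Let $T_0$ be the identity component of the kernel of the action of
  $T$ on $X_0$.  Then $c=\dim X_0-\dim(\ft/\fa)$.  The torus $T_0$
  contains the images of the coroots of $L$, so no root of $L$
  vanishes on $\fa$.  Hence $\fu$ is the Lie algebra of $P_u^{T_0}$.
  Since $P_u^{T_0}\times X_0$ is a nonempty open subset of $V'$, we
  have $d'=\dim\fu+\dim X_0$, and the lemma follows.
\end{proof}

We keep this notation for the rest of the section.  Let $V''$ be the
sum of the nontrivial weight spaces of $T_0$, so that $V=V'\oplus
V''$.  Both summands are stable under $\ft$ and $\fu$.

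The gauge action of $G\ps$ induces an action of $G_N=G(k[t]/t^N)$ on
$\cA_r^{(N)}$.  Given an affine subspace $\Sigma\subset\cA_r$ with
image $\Sigma_N\subset\cA_r^{(N)}$, let $\Omega_N(\Sigma)$ be the
closure of $G_N\cdot\Sigma_N$.  It is irreducible.  For a regular
dominant cocharacter $\lambda$, viewed as an element of $\ft$, set
\[
  \Sigma(\lambda)=-\lambda+t^{-r}\fa\ps+\bigoplus_{i=1}^rt^{-i}\fu.
\]

\begin{lem}\label{codim}
  For every $N$, the codimension of $\Omega_N(\Sigma(\lambda))$ is at
  most $(r+1)b$.  If $\Sigma$ contains $\Sigma(\lambda)+\ft+\fu\ps$,
  then the codimension of $\Omega_N(\Sigma)$ is at most $rb$.
\end{lem}

\begin{proof}
  Choose $y\in\fa$ such that $\alpha(y)\notin\Z$ for each root
  $\alpha$ that does not vanish on $\fa$, and set
  $A^0=t^{-r}y-\lambda$.  The codimension is at most the corank of the
  differential of $G_N\times\Sigma_N\to\cA_r^{(N)}$ at $(1,A^0)$.  It
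  is therefore at most the codimension in $t^{-r}\fg\ps$ of the sum of
  $(\theta+\ad A^0)\fg\ps$ and the tangent space of $\Sigma$.

  For $\Sigma(\lambda)$, we compute this codimension one weight at a
  time.  On $\fg_\alpha\ps$, the operator is
  $\theta+t^{-r}\alpha(y)-\alpha(\lambda)$.  If $\alpha$ does not
  vanish on $\fa$, its image is all of $t^{-r}\fg_\alpha\ps$.  If
  $\alpha$ is negative and vanishes on $\fa$, the image is
  $\fg_\alpha\ps$, so $\alpha$ contributes $r$.  If $\alpha$ is
  positive and vanishes on $\fa$, the polar terms are tangent to
  $\Sigma(\lambda)$, and only the line
  $t^{\alpha(\lambda)}\fg_\alpha$ is missed.  Finally, the image of
  $\ft\ps$ is $t\ft\ps$, so the zero weight contributes
  $(r+1)\dim(\ft/\fa)$.  The total is $(r+1)b$.  Adding $\ft+\fu\ps$
  to the tangent space lowers it by $\dim(\ft/\fa)+\dim\fu=b$.
\end{proof}

\begin{prop}\label{stratum}
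  Suppose that $r\ge1$.  There is a cylindrical prime $\fp$ of height
  at most $rb$ such that, for $A=A_\fp$ and every $n$, the operator
  \eqref{operator} satisfies
  \[
    \dim\coker-\dim\ker=rd'.
  \]
  If $V^T=0$, this operator is also injective.
\end{prop}

\begin{proof}
  Choose a cocharacter $x$ with $\alpha(x)>r$ for all positive roots
  $\alpha$.  In the Moy--Prasad filtration at $x$, the lattice
  $V_{x,j}$ is the product of the spaces $t^iV_\chi$ with
  $i+\chi(x)\ge j$.  We use the same notation for $V'$, $V''$, and
  $\fg$, and after extension of scalars.  Set
  \[
    \Sigma=t^{-r}\fa\ps+\ft+\bigl(\fg_{x,1}\cap t^{-r}\fg\ps\bigr).
  \]
  By the choice of $x$, this space contains $t^{-r}\fu\ps$, and hence
  $\Sigma(x)+\ft+\fu\ps$.  Take $N$ so large that $\Sigma$ contains
  $t^{N-r}\fg\ps$, and let $\fp$ correspond to $\Omega_N(\Sigma)$.  By
  Lemma~\ref{codim}, its height is at most $rb$.

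  Let $\kappa_0$ be the function field of $G_N\times\Sigma_N$.  Lift
  the tautological element of $G_N$ to $g\in G(\kappa_0\ps)$.
  Complete the tautological element of $\Sigma_N$ to a series $A$ by
  adjoining independent coefficients in degrees $\ge N-r$; thus $A$ is
  a generic point of $\Sigma$.  The truncation of $g\cdot A$ is a
  generic point of $\Omega_N(\Sigma)$.  Its remaining coefficients
  arise from those of $A$ by an invertible triangular affine
  substitution over $\kappa_0$, so they are independent over
  $\kappa_0$.  Hence $g\cdot A$ is obtained from $A_\fp$ by a field
  extension, and it suffices to prove the assertions for $A$.

  Write $A=A_-+A_0+A_+$, where $A_-=t^{-r}y+\cdots$ is a polar part
  with coefficients in $\fa$, $A_0\in\ft$, and $A_+\in\fg_{x,1}$.  Set
  $W_j=V'_{x,j}\oplus V''_{x,j-r}$.  Then $\n_A$ maps $V_{x,j}$ to
  $W_j$, and as $r\ge1$, the induced map
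  \begin{equation}\label{graded}
    V_{x,j}/V_{x,j+1}\to W_j/W_{j+1}
  \end{equation}
  is the direct sum of $\theta+A_0$ on the $V'$ part and $t^{-r}y$ on
  the $V''$ part.  The second map is bijective because $y$ is generic.
  The first acts on $t^iV_\chi$ by $i+\chi(A_0)$, which vanishes only
  when $i=0$ and $\chi=0$.  If $V^T=0$, then \eqref{graded} is
  bijective for all $j$, so $\n_A$ is injective.  In any case,
  $\n_A:V_{x,j}\to W_j$ is bijective for large $j$.  For such $j$,
  \[
    \dim\coker-\dim\ker
    =\dim\bigl(t^{-n-r}V\ps/W_j\bigr)-\dim\bigl(t^{-n}V\ps/V_{x,j}\bigr)
    =rd'.\qedhere
  \]
\end{proof}

In the conical case, we can gain further by making the exponents
integral.

\begin{prop}\label{conical}
  Suppose that $V$ is conical.  For all $r,n\ge0$, there is a
  cylindrical prime $\fp$ of height at most $(r+1)b$ with
  $e_n(A_\fp)\ge(r+1)d'$.
\end{prop}

\begin{proof}
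  By adding a central cocharacter, we can choose a regular dominant
  $\lambda$ with $\chi(\lambda)\ge rd$ for every weight $\chi$ of $V$.
  Let $A$ be the generic point of $\Sigma(\lambda)$.  The operator
  $\n_A$ respects the decomposition $V=V'\oplus V''$.  On the first
  summand, it equals $\theta-\lambda+\nu$ with
  $\nu\in\bigoplus_{i=1}^rt^{-i}\fu$.  This is triangular with diagonal
  entries $\theta-\chi(\lambda)$, so the $V'$ part of \eqref{operator}
  satisfies $\dim\coker-\dim\ker=rd'$.

  The operator $\theta-\lambda$ acts on $t^jV_\chi$ by
  $j-\chi(\lambda)$, and $\nu$ strictly lowers this eigenvalue.  For
  $p\in V'_\chi$, we may therefore form
  \[
    s=\sum_{m=0}^{d-1}\bigl(-(\theta-\lambda)^{-1}\nu\bigr)^m
    \,t^{\chi(\lambda)}p,
  \]
  where the inverse is taken on the negative eigenspaces.  A product
  of $d$ strictly triangular operators vanishes, so $\n_As=0$.  The
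  order of $s$ is at least $\chi(\lambda)-rd\ge0$, and its component
  of eigenvalue zero is $t^{\chi(\lambda)}p$.  This gives $d'$
  independent elements of the kernel, whence $e_n(A)\ge(r+1)d'$.

  Choose $N$ with $e_{n,N}(A)\ge(r+1)d'$.  This inequality defines a
  closed $G_N$-stable subset of $\cA_r^{(N)}$, which must contain
  $\Omega_N(\Sigma(\lambda))$.  By Lemma~\ref{codim}, the
  corresponding prime has the required height.
\end{proof}

\subsection{Classes that survive the transition maps}

To show that a colimit is not classical, we need classes that are not
killed when the bounds on the poles are relaxed.

\begin{prop}\label{survive}
  Suppose that $r\ge1$, $c\ge1$, and $V^T=0$.  Then there exists $n$
  such that, for every $n'\ge n$, the map $K_{n'}\to K_n$ is nonzero
  on homology of positive degree.
\end{prop}

\begin{proof}
  Let $\fp$ be the prime of Proposition~\ref{stratum}, let $h$ be its
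  height, and set $e=rd'$.  By Lemma~\ref{torus}, $e-h\ge rc\ge1$.
  Choose a regular system of parameters $x_1,\dots,x_h$ of $R_\fp$,
  and set $S_m=R_\fp/(x_1^m,\dots,x_h^m)$.  The ring $\hat
  S=\varprojlim S_m$ is a domain containing $R$.

  Over the residue field of $\fp$, the differential of $M_n$ is
  surjective with kernel of dimension $e$.  The maximal ideal of $S_m$
  is nilpotent, so the differential of $M_n\otimes_RS_m$ is a split
  surjection.  Its kernel $F_{n,m}$ is free of rank $e$ and is
  compatible with reduction in $m$.  Thus $M_n\otimes_RS_m$ is
  homotopy equivalent to $F_{n,m}$ placed in degree $1$, and
  \[
    H_e(K_n\otimes_RS_m)=\textstyle\bigwedge^eF_{n,m},
  \]
  naturally in $n$.  The limit $F_n=\varprojlim_mF_{n,m}$ is free of
  rank $e$ over $\hat S$.

  The kernel of $M_{n+1}\to M_n$ is the complex $R\otimes V^*\to
  R\otimes V^*$ given by the transpose of $A_{-r}$.  Since $V^T=0$,
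  the determinant of $A_{-r}$ on $V$ is a nonzero element of $R$.  It
  follows that $F_{n+1}\to F_n$ is injective.  For any $n'\ge n$, the
  determinant of $F_{n'}\to F_n$ is then nonzero in $\hat S$, and so
  \begin{equation}\label{nonzero}
    H_e(K_{n'}\otimes_RS_m)\to H_e(K_n\otimes_RS_m)\quad\text{is
      nonzero for large $m$.}
  \end{equation}

  Suppose that the proposition fails.  Then we can find
  $n_0\le\dots\le n_{h+1}$ such that each map $K_{n_{i+1}}\to K_{n_i}$
  vanishes on homology of positive degree.  The module $S_m$ has flat
  dimension $h$ over $R$.  Hence $H_e(K_n\otimes_RS_m)$ has a
  filtration, natural in $n$, whose $h+1$ graded pieces are
  subquotients of
  \[
    \Tor^R_p\bigl(H_{e-p}(K_n),S_m\bigr),\qquad0\le p\le h.
  \]
  As $e-h\ge1$, each of our $h+1$ maps vanishes on these graded
  pieces.  Their composite therefore vanishes on $H_e(-\otimes_RS_m)$
  for every $m$, which contradicts \eqref{nonzero}.
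\end{proof}

\begin{prop}\label{residue}
  If $G$ has no dense orbit on $V$, then $H_1(K_{r,n})\to
  H_1(K_{0,0})$ is nonzero for all $r,n\ge0$.
\end{prop}

\begin{proof}
  There is a nonconstant invariant $\phi\in k(V)^G$.  Since $k[V]$ is
  factorial and $G$ is connected, the denominator $f$ of $\phi$
  satisfies $\xi f=\chi(\xi)f$ for some $\chi\in\fg^*$.  Choose $p\in
  V$ with $f(p)\ne0$ and $d\phi_p\ne0$.  Let $\mathcal{O}$ be the
  local ring of $\cA_r\times t^{-n}V\ps$ at the point $z=(0,p)$, and
  let $I\subset\mathcal{O}$ be the ideal generated by the coordinates
  of the $\mu_l$.

  Let $\fq\supset I$ be a prime of $\mathcal{O}$.  The constant
  coefficient of $f(s)$ is a unit, so modulo $\fq$ this series has
  some order $j\le0$.  Modulo $\fq$, we also have $\theta
  (f(s))+\chi(A)f(s)=0$, and hence $\chi(A_0)+j\in\fq$.  Since $A_0$
  vanishes at $z$, this forces $j=0$.  The finitely many polar
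  coefficients of $f(s)$ are therefore nilpotent modulo $I$.  It
  follows that $f(s)$ is invertible in $(\mathcal{O}/I^2)\ls$.

  Both $\phi(s)$ and $d\phi_s$ are thus defined over this ring.  By
  invariance, $d\phi_s(As)=0$, so
  \[
    \theta(\phi(s))=d\phi_s(\n_As).
  \]
  The constant coefficient on the left is zero.  That on the right is
  a finite linear combination of the coordinates of the $\mu_l$.  Lift
  its coefficients to $\mathcal{O}$ and correct them by elements of
  $I$.  We obtain an exact finite relation
  $\sum_l\langle\gamma_l,\mu_l\rangle=0$ with $\gamma_l\in
  V^*\otimes\mathcal{O}$ and $\gamma_0(z)=d\phi_p\ne0$.  After
  clearing denominators, this is a $1$-cycle in $K_{r,n}$ whose image
  in $K_{0,0}$ does not vanish at $z$.  Every boundary vanishes at
  $z$, so the image is nonzero in homology.
\end{proof}

\subsection{Proofs of the main theorems}\label{proofs}

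\begin{proof}[Proof of Theorem~\ref{ampthm}]
  The complex $K_{r,n}$ is the increasing union of the Koszul
  complexes of the morphisms $\mu^{(N)}$.  By
  Proposition~\ref{excess}, the $Nd$ components of $\mu^{(N)}$
  generate a proper ideal of height at least $Nd-(r+1)c$ in a
  polynomial ring.  Their Koszul homology therefore vanishes in
  degrees greater than $(r+1)c$ \cite[Theorem 1.6.17]{BH}.  Homology
  commutes with increasing unions, so the upper bound follows.

  The lower bound is trivial for $r=0$.  For $r\ge1$,
  Lemma~\ref{lower} and Proposition~\ref{stratum} give
  $\amp\cZ_{r,n}\ge r(d'-b)=rc$.  If $V$ is conical,
  Proposition~\ref{conical} gives $\amp\cZ_{r,n}\ge(r+1)c$ in the same
  way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reasonable}]
  Each $\cZ_{r,n}$ is affine and has finite amplitude.  To pass from
  $K_{r',n'}$ to $K_{r,n}$, first kill the finitely many additional
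  coordinates of $A$ and $s$ by adjoining generators of degree $1$.
  The additional equations then become zero.  Up to quasi-isomorphism,
  the result is thus the tensor product of $K_{r,n}$ with an exterior
  algebra on finitely many cycles of degree $1$.  These are killed by
  finitely many generators of degree $2$.  Hence the transition maps
  are finitely presented closed embeddings.
\end{proof}

Suppose that $\cZ_r$ or $\cZ$ is classical.  A map from $\cZ_{r,n}$ to
a filtered colimit factors through a term, and two such factorizations
agree in a later term.  Consequently, some transition map out of
$\cZ_{r,n}$ factors through an ordinary scheme.  \emph{That transition
  map vanishes on homology of positive degree.}  We use this
observation in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{sphthm}]
  Suppose that $V$ is spherical.  By Proposition~\ref{excess}, the
  zero fiber of $\mu^{(N)}$ has dimension at most $\dim\fg_N$.  The
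  locus in $\fg_N\times V_N$ where the local fiber dimension exceeds
  $\dim\fg_N$ is closed and is stable under scaling $\sigma$.  If it
  were nonempty, it would contain a point $(a,0)$ of the zero fiber.
  Thus all fibers have the expected dimension, and $\mu^{(N)}$ is
  flat, being a morphism between smooth varieties.  A filtered colimit
  of flat ring maps is flat, so \eqref{s1} implies \eqref{s2}.
  Clearly \eqref{s2} implies \eqref{s3}.  Theorem~\ref{ampthm} shows
  that \eqref{s3} implies \eqref{s1} and that \eqref{s1} implies
  \eqref{s4}.

  Finally, assume \eqref{s4}.  By Proposition~\ref{residue}, $G$ has a
  dense orbit.  Then $k[V]^G=k$, so $\{0\}$ is the only closed orbit.
  If $p\in V^T$, then $Bp$ is an orbit of a unipotent group and so is
  closed.  Since $G/B$ is complete, $Gp$ is closed as well.  Hence
  $V^T=0$, and Proposition~\ref{survive} shows that $c=0$.
\end{proof}

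\begin{proof}[Proof of Theorem~\ref{loopthm}]
  Write $X=G\times^HV_X$ as in Section~\ref{prelim}.  If $H$ is
  connected, the first assertion follows from Theorem~\ref{ampthm}
  applied to $(H,V_X)$.  In general, it follows from
  Proposition~\ref{twistedflat} below.  The second assertion follows
  from Proposition~\ref{residue}.
\end{proof}

\section{Examples}

All of the representations below are conical, so Theorem~\ref{ampthm}
determines the amplitude exactly.

\begin{exam}
  Let $G=\Gm$ act by scalars on $V=k^d$.  Then $c=d-1$, and
  $\cZ_{r,n}$ has amplitude $(r+1)(d-1)$.  The case $d=1$ is the one
  studied in \cite{HR}.  For $r=0$, the answer can be seen directly.
  A gauge transformation makes $A$ constant, and the equations become
  $(A_0+j)s_j=0$.  The component $A_0=-j$ is cut out by $d$ of these
  equations but imposes only one condition.
\end{exam}

\begin{exam}
  The representations $k^m$, $\Sym^2k^m$, and $\bigwedge^2k^m$ of
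  $\GL_m$ are spherical, as is the representation $\Hom(k^l,k^m)$ of
  $\GL_l\times\GL_m$; see \cite{Kac} for the list of irreducible
  spherical representations.  In particular, the stack of pairs of
  formal flat vector bundles with a horizontal map between them is
  classical.  For $l=m$, this is the stack on the spectral side of the
  Godement--Jacquet example in \cite[\S1.2]{HR}.
\end{exam}

\begin{exam}
  Let $G=\GL_m$ act on $V=(k^m)^{\oplus f}$ with $f\ge m$.  The action
  is generically free, so
  \[
    \amp\cZ_{r,n}=(r+1)\Bigl(mf-\tfrac{m(m+1)}{2}\Bigr).
  \]
  If $f>m$, there is no dense orbit, and $\cY$ is not classical.
\end{exam}

The last two examples have finitely many orbits.  The variety
$\{(g,p)\in G\times V\mid gp=p\}$ then has the expected dimension
$\dim G$, so the Betti loop stack is classical.

\begin{exam}
  Let $G=\GL_2$ act on binary cubic forms.  There are four orbits, and
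  the generic stabilizer is finite.  Thus $c=4-3=1$, and $\cZ_{r,n}$
  has amplitude $r+1$.
\end{exam}

\begin{exam}
  For $m\ge2$, let $G=\prod_{i=1}^m\GL_i$ act on
  $V=\bigoplus_{i=1}^{m-1}\Hom(k^i,k^{i+1})$.  This pair underlies the
  example of Gaiotto and Witten discussed in \cite[\S1.2]{HR}.  The
  tuples of injective maps form a dense orbit, whose stabilizer is a
  Borel subgroup of $\GL_m$.  Hence $c$ is the generic codimension of
  its orbits on the product of the flag varieties of $k^1,\dots,k^m$.
  The stabilizer of a generic flag in $k^m$ is a maximal torus.  The
  remaining factors have total dimension $\binom m3$, and the generic
  orbits of the torus on them have dimension $m-2$.  Therefore
  \[
    \amp\cZ_{r,n}=(r+1)\Bigl(\tbinom m3-m+2\Bigr),
  \]
  which is zero exactly when $m\le3$.
\end{exam}

\appendix

\section{Complements on disconnected groups}\label{twisted}

Let $H$ be a reductive group, not necessarily connected, and let $V$
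be a representation of $H$.  Every $H$-torsor on the punctured disk
arises from an element $\gamma\in H$ of finite order, say $m$.  Put
$t=u^m$, and fix a primitive $m$th root of unity $\zeta$.  Let a
generator of $\Gamma=\Z/m\Z$ act on $V\lu$ by $s(u)\mapsto\gamma
s(\zeta^{-1}u)$, and similarly on $\fh\lu$ and $H\lu$.  Connections on
the torsor are parameterized by $\fh\lu^\Gamma$, and sections of the
associated bundle by $V\lu^\Gamma$.  Let $\cZ^\gamma$ be the derived
zero fiber of
\[
  \mu^\gamma:\fh\lu^\Gamma\times V\lu^\Gamma\to V\lu^\Gamma,\qquad
  (A,s)\mapsto u\frac{ds}{du}+As.
\]
The de Rham loop stack of $(H,V)$ is the disjoint union, over the
isomorphism classes of torsors, of the quotients
$\cZ^\gamma/H\lu^\Gamma$.  We call it classical if each $\cZ^\gamma$
is classical.  As before, $\cZ^\gamma$ is the colimit of the zero
fibers of the morphisms $\mu^\gamma_{r,n}$ obtained by bounding the
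poles in $u$.

\begin{prop}\label{twistedflat}
  Suppose that $V$ is spherical for $H^0$.  If $m$ divides $r$ and
  $n$, then $\mu^\gamma_{r,n}$ is flat.  In particular, $\cZ^\gamma$
  is classical.
\end{prop}

\begin{proof}
  We use the notation of Section~\ref{arcs}, with $u$ in place of $t$
  and $H^0$ in place of $G$.  First apply Proposition~\ref{excess}
  with the pole order equal to $N$, so that the derivative drops out.
  It shows that $\{(a,\sigma)\in\fh_N\times V_N\mid a\sigma=0\}$ has
  dimension at most $\dim\fh_N$.  Its fiber over a point $\sigma$ with
  an $i$-dimensional $H^0_N$-orbit has dimension $\dim\fh_N-i$.  The
  set of such $\sigma$ thus has dimension at most $i$, and so $H^0_N$
  has finitely many orbits on $V_N$.

  We pass to fixed points by an argument of Vinberg \cite{Vin}.  If
  $\sigma\in V_N^\Gamma$, the tangent space at $\sigma$ to the
  $\Gamma$-fixed locus of the orbit $H^0_N\sigma$ is
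  $(\fh_N\sigma)^\Gamma=\fh_N^\Gamma\sigma$.  Every orbit of
  $(H^0_N)^\Gamma$ in this fixed locus is therefore open in it.  Hence
  $(H^0_N)^\Gamma$ has finitely many orbits on $V_N^\Gamma$.

  Since $m$ divides $r$ and $n$, the truncation of $\mu^\gamma_{r,n}$
  is the morphism $\fh_N^\Gamma\times V_N^\Gamma\to V_N^\Gamma$ given
  by $(a,\sigma)\mapsto D_a\sigma$.  Consider any one of its fibers.
  The part of this fiber lying over a given $\sigma$ is either empty
  or an affine space of dimension
  $\dim\fh_N^\Gamma-\dim(\fh_N^\Gamma\sigma)$.  As there are finitely
  many orbits, the fiber has dimension at most $\dim\fh_N^\Gamma$.
  The truncation is thus flat, and we conclude by passing to the
  limit over $N$.
\end{proof}

\end{document}
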